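\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{{\mathbb R}}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}
\def\D{{\mathcal D}}
\def\eps{\epsilon}

\begin{document}

\title[Smoothing for the Ostrovsky equation]{A short proof of nonlinear smoothing for the Ostrovsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erdo\u{g}an and Tzirakis proved that for data in $H^s(\R)$, $s>-\frac34$, the nonlinear part of the solution of the Ostrovsky equation gains $a$ derivatives for every $a<\min(s+\frac34,\frac12)$. We give a short proof of this theorem, in its full range, with no normal form transformation and no estimate for a cubic term. The only obstacle to a direct argument is the low frequency part of the free solution. We treat it as a potential. This potential gains half a derivative when it acts on a free wave, and almost a quarter of a derivative when it acts on an arbitrary function in the Bourgain space. The theorem follows by using the second fact twice.
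\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the Ostrovsky equation
\begin{equation}\label{Ostr}
\left\{\begin{array}{l}
u_t+Lu+\partial_x(u^2)=0,\qquad L=\partial_x^3-\partial_x^{-1},\qquad x,t\in\R,\\
u(x,0)=f(x)\in H^s(\R).
\end{array}\right.
\end{equation}
The term $\partial_x^{-1}u$ is a correction to the Korteweg--de Vries (KdV) equation which accounts for the Coriolis force on long ocean waves, \cite{ostr}. We are interested in nonlinear smoothing, that is, in the statement that $u-e^{-tL}f$ is more regular than $f$. Applications of such statements to global existence, attractors and the Talbot effect are described in \cite{etbook}.

For KdV with mean zero data on the torus, smoothing holds, \cite{bit}, \cite{et1}. On the line it fails, \cite{imt}, because of interactions between high and very low frequencies, and it is restored when the low frequencies are suppressed, \cite{cst}. The methods of \cite{CS}, \cite{COS} give smoothing in $H^s$ for many nonlinearities of degree at least three, and \cite{yyy} treats \eqref{Ostr} with $u^2$ replaced by $u^{k+1}$, $k\geq6$.

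Isaza and Mej\'ia \cite{isa} (see also \cite{tsug}) proved that \eqref{Ostr} is locally well--posed for $s>-\frac34$. More precisely, there are $b_0>\frac12$, $T=T(s,\|f\|_{H^s})>0$ and a unique solution of Duhamel's formula on $[0,T]$ in the Bourgain space $X^{s,b_0}_T$, and
\begin{equation}\label{lwp}
\|u\|_{X^{s,b_0}_T}\leq C(s,\|f\|_{H^s}).
\end{equation}
Erdo\u{g}an and Tzirakis \cite{et} discovered that, in contrast with KdV, this solution exhibits smoothing. Our purpose is to give a simpler proof of their theorem:

\begin{theorem}\label{theo:main}
Let $s>-\frac34$, $a<\min(s+\frac34,\frac12)$ and $f\in H^s(\R)$. Let $u$ be the solution of \eqref{Ostr} on the local existence interval $[0,T]$. Then $u-e^{-tL}f\in C^0([0,T];H^{s+a}(\R))$, and
$$
\sup_{0\leq t\leq T}\|u(t)-e^{-tL}f\|_{H^{s+a}}\leq C(s,a,\|f\|_{H^s}).
$$
\end{theorem}

The proof in \cite{et}, which is the only one we know of, removes the low--high interactions by a normal form transformation. This creates a cubic term, and most of the work lies in estimating that term in six frequency regions, several of which are subdivided further.

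We leave the equation as it is and split the solution as $u=\ell_0+v$, where $\ell_0$ is the part of the \emph{free} solution with frequencies $|\xi|\leq1$. The low frequencies of $v$ are produced by the nonlinearity, which is a derivative, so they are small near $\xi=0$. Consequently $v^2$ has the full smoothing for the same reasons as in KdV. The remaining terms contain the factor $\ell_0$. In Bourgain spaces this factor gains almost a quarter of a derivative, and we use this gain twice. The only term which is not improved the second time is the product of $\ell_0$ with a free wave. Its Duhamel integral is explicit and gains half a derivative.

Several ingredients are borrowed. The lower bound \eqref{size} for the resonance function, and the observation that it is the source of the smoothing, are from \cite{et}. The proof of \eqref{free} is essentially the boundary term computation in that paper. The Cauchy--Schwarz method is that of Bourgain \cite{Bou} and Kenig, Ponce and Vega \cite{kpv}. Estimate \eqref{smooth} is a variant of the KdV estimate of Colliander, Staffilani and Takaoka \cite{cst} (see also \cite[Lemma 1]{ckstt}), and low frequency weights were used for \eqref{Ostr} by Tsugawa \cite{tsug}. Substituting Duhamel's formula into itself is a familiar device, see \cite{Bou97}. What we add is the decomposition \eqref{decomp} and the two step argument based on \eqref{quarter}. Apart from \eqref{lwp} and the standard linear estimates \eqref{linear}, everything we use is proved below.

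In Section 2 we fix the notation and prove an elementary lemma on the resonance function. Section 3 contains the decomposition, the bilinear estimates, and the proof of Theorem~\ref{theo:main}.

\section{Notation}

We write $\la\xi\ra=(1+\xi^2)^{1/2}$ and $\phi(\xi)=\xi^3-\frac1\xi$, so that $e^{-tL}$ is the Fourier multiplier with symbol $e^{it\phi(\xi)}$. The projection onto the frequencies $|\xi|\leq1$ is denoted by $P$. The Bourgain norm is
$$
\|u\|_{X^{r,b}}=\big\|\la\xi\ra^r\la\tau-\phi(\xi)\ra^b\,\widehat u(\xi,\tau)\big\|_{L^2_{\xi,\tau}},
$$
and $X^{r,b}_T$ is the space of restrictions to $0\leq t\leq T$, with the quotient norm. Let
$$
\D F(t)=-\int_0^te^{-(t-t')L}\partial_xF(t')\,dt',
$$
so that Duhamel's formula reads $u=e^{-tL}f+\D(u^2)$. For $r\in\R$ and $\frac12<b<1$, the space $X^{r,b}_T$ embeds in $C^0([0,T];H^r)$, and
\begin{equation}\label{linear}
\|e^{-tL}f\|_{X^{r,b}_T}\les\|f\|_{H^r},\qquad \|\D F\|_{X^{r,b}_T}\les\|\partial_xF\|_{X^{r,b-1}_T},
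\end{equation}
with constants depending on $b$ and $T$. See \cite[Section 2.6]{tao}; the proofs do not depend on the form of the real symbol $\phi$.

Let $\Gamma$ be the set of $(\xi_j,\tau_j)_{j=1}^3$ with $\xi_1+\xi_2+\xi_3=\tau_1+\tau_2+\tau_3=0$. It carries the measure $d\xi_id\tau_id\xi_jd\tau_j$, which is the same for all $i\neq j$. On $\Gamma$ we set
$$
N=\max_j|\xi_j|,\qquad \mu=\min_j|\xi_j|,\qquad \sigma_j=\tau_j-\phi(\xi_j),\qquad \Omega=\sum_{j}\phi(\xi_j)=-\sum_j\sigma_j.
$$
The two largest $|\xi_j|$ are always at least $N/2$. We call a kernel $K\geq0$ \emph{bounded} if $\int_\Gamma K\prod_jF_j(\xi_j,\tau_j)\les\prod_j\|F_j\|_{L^2}$ for all $F_j\geq0$. By the Cauchy--Schwarz inequality, $K$ is bounded if for some $i\neq j$
\begin{equation}\label{CS}
\sup_{\xi_j,\tau_j}\int K^2\,d\xi_i\,d\tau_i<\infty.
\end{equation}

When $\xi_3\neq0$ is fixed, we regard $\xi_2=-\xi_3-\xi_1$ and $\Omega$ as functions of $\xi_1$, and a prime denotes the derivative in $\xi_1$. The following lemma contains all that we need to know about $\Omega$.

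\begin{lemma}\label{lem:omega}
Let $\frac12<b<1$. Then
\begin{gather}
|\Omega|\approx\mu N^2+\mu^{-1}\gtrsim\la N\ra,\label{size}\\
|\Omega'|=|\xi_3|\,|\xi_1-\xi_2|\,\big|3-(\xi_1\xi_2)^{-2}\big|,\label{der}\\
\sup_{\xi_3,\sigma}\int_\R\frac{|\Omega'|}{\la\sigma+\Omega\ra^{2b}}\,d\xi_1<\infty.\label{cov}
\end{gather}
Moreover, if $\{i,j,k\}=\{1,2,3\}$ and $|\sigma_k|\geq|\sigma_i|,|\sigma_j|$, then
\begin{equation}\label{max}
\la\sigma_1\ra^b\la\sigma_2\ra^b\la\sigma_3\ra^{1-b}\gtrsim|\Omega|^{1-b}\la\sigma_i\ra^b\la\sigma_j\ra^b.
\end{equation}
\end{lemma}

\begin{proof}
Since the frequencies add up to zero,
$$
\Omega=3\xi_1\xi_2\xi_3+\frac{\xi_1^2+\xi_2^2+\xi_3^2}{2\xi_1\xi_2\xi_3}.
$$
The two terms have the same sign, so $|\Omega|\approx\mu N^2+\mu^{-1}$. This quantity is at least $2N$ and at least $1/N$, which gives \eqref{size}. Formula \eqref{der} follows from $\Omega'=\phi'(\xi_1)-\phi'(\xi_2)$. The equation $\Omega=c$ is a quartic equation for $\xi_1$, so $\Omega$ takes each value at most four times, and a change of variable gives \eqref{cov}. Finally, \eqref{max} holds because $\la\sigma_3\ra^{1-2b}\geq\la\sigma_k\ra^{1-2b}$ and $3|\sigma_k|\geq|\Omega|$.
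\end{proof}

\section{Low frequency decomposition}

It suffices to prove Theorem~\ref{theo:main} for $a\geq0$. We set
$$
\alpha=\min\big(s+\tfrac34,\tfrac12\big),\qquad \eps=\alpha-a\in(0,\alpha],
$$
and we fix $b\leq b_0$ with $\frac12<b\leq\frac12+\frac\eps3$. Note that
\begin{equation}\label{ahalf}
\tfrac34-b\geq\tfrac14-\tfrac\eps3\geq\tfrac a2.
\end{equation}
Define
$$
\ell=e^{-tL}f,\qquad \ell_0=P\ell,\qquad z=u-\ell,\qquad v=u-\ell_0.
$$
Since $z=\D(u^2)$ and $u^2=v^2+\ell_0(2u-\ell_0)$, on $[0,T]$ we have
\begin{equation}\label{decomp}
z=\D(v^2)+\D\big(\ell_0(2\ell-\ell_0)\big)+2\D(\ell_0z).
\end{equation}

Our first proposition handles $\D(v^2)$. Let $W$ be the Fourier multiplier with symbol $w(\xi)=\max(1,|\xi|^{-2\alpha})$. The first estimate says that the nonlinearity creates little at low frequencies. The second says that functions with this property interact with the full gain.

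\begin{proposition}\label{prop:kdv}
With $s,a,b$ as above,
\begin{align}
\|WP\partial_x(u_1u_2)\|_{X^{s,b-1}}&\les\|u_1\|_{X^{s,b}}\|u_2\|_{X^{s,b}},\label{low}\\
\|\partial_x(u_1u_2)\|_{X^{s+a,b-1}}&\les\|Wu_1\|_{X^{s,b}}\|Wu_2\|_{X^{s,b}}.\label{smooth}
\end{align}
\end{proposition}

\begin{proof}
By duality, and since $\phi$ is odd, both estimates follow if the kernel $m\la\sigma_1\ra^{-b}\la\sigma_2\ra^{-b}\la\sigma_3\ra^{b-1}$ is bounded, where
$$
m=\Big(\frac{\la\xi_3\ra}{\la\xi_1\ra\la\xi_2\ra}\Big)^s\Big(\chi_{|\xi_3|\leq1}|\xi_3|^{1-2\alpha}+\frac{|\xi_3|\la\xi_3\ra^a}{w(\xi_1)w(\xi_2)}\Big).
$$
As $\la\xi_3\ra\les\la\xi_1\ra\la\xi_2\ra$, we may decrease $s$ and assume that $s=\alpha-\frac34$. If $N\leq4$, then $m\les1$. If $N>4$, the size of $m$ is as follows:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
 &\mu\leq1&\mu>1\\ \hline
|\xi_3|=\mu& N^{1-\alpha}(N^{\frac12}\mu)^{1-2\alpha}& N^{\frac32-\eps}\mu^{\frac14}(\mu/N)^{\alpha+a}\\
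|\xi_3|>\mu& N^{1-\eps}(N^{\frac12}\mu)^{2\alpha}& N^{\frac32-\eps}\mu^{\frac14}(\mu/N)^{\frac12-\alpha}
\end{array}
$$
Let $A$ be the region where $N\leq4$ or $\mu\leq N^{-1/2}$, and let $B$ be its complement. Since $\eps\leq\alpha\leq\frac12$, the table shows that
$$
m\les M:=\chi_A\,\la N\ra^{1-\eps}+\chi_B\,N^{\frac32-\eps}\mu\la\mu\ra^{-\frac34}.
$$
Both $M$ and $\Omega$ are symmetric in the three indices. Hence, by \eqref{max}, it suffices to show that
$$
K=M\,|\Omega|^{b-1}\la\sigma_1\ra^{-b}\la\sigma_2\ra^{-b}
$$
is bounded.

Region $A$. Here $\mu\leq2$. By \eqref{size} and $2b-1\leq\eps$, we have $K\les\mu^{b-1}\la\sigma_1\ra^{-b}$. On the part of $A$ where $\mu=|\xi_k|$, we apply \eqref{CS} with $i=1$ and $j\in\{2,3\}\setminus\{k\}$. After integrating in $\tau_1$ we are left with $\int_{|\xi_k|\leq2}|\xi_k|^{2b-2}d\xi_k$, which is finite.

Region $B$. We apply \eqref{CS} with $i=1$ and $j=3$. Since $\sigma_1+\sigma_2=-\sigma_3-\Omega$, one of $\la\sigma_1\ra$, $\la\sigma_2\ra$ is $\gtrsim\la\sigma_3+\Omega\ra$, and so
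$$
\int\la\sigma_1\ra^{-2b}\la\sigma_2\ra^{-2b}d\tau_1\les\la\sigma_3+\Omega\ra^{-2b}.
$$
Also $|\Omega|^{2b-2}\les(\mu N^2)^{2b-2}\leq\mu^{-1}N^{2\eps-2}$, because $\mu N^2\leq N^3$ and $3(2b-1)\leq2\eps$. Therefore it remains to prove that
\begin{equation}\label{regB}
\sup_{\xi_3,\sigma_3}\int\chi_B\,\frac{N\mu\la\mu\ra^{-\frac32}}{\la\sigma_3+\Omega\ra^{2b}}\,d\xi_1<\infty.
\end{equation}
On $B$ we have $|\xi_1\xi_2|\geq\mu N/2\geq1$, so $|\Omega'|\approx|\xi_3||\xi_1-\xi_2|$ by \eqref{der}. If $|\xi_1-\xi_2|\geq N/2$, the numerator in \eqref{regB} is $\les|\Omega'|$. If not, then $|\xi_3|=N$ and $\mu\geq N/4$, so the numerator is $\approx|\xi_3|^{1/2}$. This is again $\les|\Omega'|$, unless $|\xi_1-\xi_2|\leq|\xi_3|^{-1/2}$. That condition confines $\xi_1$ to an interval of length $|\xi_3|^{-1/2}$, which contributes $O(1)$ to \eqref{regB}. The rest of the integral is $O(1)$ by \eqref{cov}.
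\end{proof}

The second proposition handles the terms in \eqref{decomp} which contain $\ell_0$. This is where the rotation is essential, since the bound $|\Omega|\gtrsim N$ is false for KdV.

\begin{proposition}\label{prop:rot}
Let $r\in\R$, let $g=Pg\in L^2$, and let $\ell_0=e^{-tL}g$. Then
\begin{align}
\|\partial_x(\ell_0y)\|_{X^{r+\frac34-b,b-1}}&\les\|g\|_{L^2}\|y\|_{X^{r,b}},\label{quarter}\\
\|\D(\ell_0\,e^{-tL}h)\|_{C^0_tH^{r+\frac12}_x}&\les\|g\|_{L^2}\|h\|_{H^r}.\label{free}
\end{align}
\end{proposition}

\begin{proof}
Throughout the proof $|\xi_1|\leq1$, and hence $\la\xi_2\ra\approx\la\xi_3\ra\approx\la N\ra$.

The space-time Fourier transform of $\ell_0y$ is a constant multiple of $\int\widehat g(\xi_1)\,\widehat y(\xi-\xi_1,\tau-\phi(\xi_1))\,d\xi_1$. By duality, \eqref{quarter} reduces to
$$
\int\frac{\la N\ra^{\frac74-b}}{\la\sigma_2\ra^b\la\sigma_3\ra^{1-b}}\,|\widehat g(\xi_1)|\,F_2(\xi_2,\tau_2)F_3(\xi_3,\tau_3)\les\|g\|_{L^2}\|F_2\|_{L^2}\|F_3\|_{L^2}.
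$$
The integral is over the part of $\Gamma$ where $\sigma_1=0$, with the measure $d\xi_1d\xi_2d\tau_2=d\xi_1d\xi_3d\tau_3$. By \eqref{max} and \eqref{size}, the fraction is
$$
\les\la N\ra^{\frac34}\big(\la\sigma_2\ra^{-b}+\la\sigma_3\ra^{-b}\big),
$$
and by symmetry we consider only the first summand. Note that $\sigma_2=-\sigma_3-\Omega$. By the Cauchy--Schwarz inequality, first in $\xi_1$ and then in $(\xi_3,\tau_3)$, it suffices to prove that
\begin{equation}\label{sub}
\int_{|\xi_1|\leq1}\frac{d\xi_1}{\la\sigma_3+\Omega\ra^{2b}}\les\la\xi_3\ra^{-\frac32}.
\end{equation}
This is trivial for $|\xi_3|\leq4$. For $|\xi_3|>4$, the function $p=\xi_1\xi_2$ is monotone on $[-1,1]$, with $|p'|=|\xi_1-\xi_2|\approx|\xi_3|$. Where $|3-p^{-2}|\leq|\xi_3|^{-1/2}$, the value of $p$ is within $O(|\xi_3|^{-1/2})$ of $\pm1/\sqrt3$, so these $\xi_1$ form a set of measure $O(|\xi_3|^{-3/2})$. Elsewhere $|\Omega'|\gtrsim|\xi_3|^{3/2}$ by \eqref{der}, and \eqref{sub} follows from \eqref{cov}.

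We turn to \eqref{free}. The spatial Fourier transform of $\D(\ell_0\,e^{-tL}h)$ at $\xi=-\xi_3$ is a constant multiple of
\begin{equation}\label{explicit}
\xi\,e^{it\phi(\xi)}\int\frac{e^{it\Omega}-1}{\Omega}\,\widehat g(\xi_1)\,\widehat h(\xi-\xi_1)\,d\xi_1.
\end{equation}
By \eqref{size}, for $|\xi|>4$ we have
$$
\int_{|\xi_1|\leq1}\frac{d\xi_1}{\Omega^2}\les\int_\R\frac{\xi_1^2\,d\xi_1}{(\xi^2\xi_1^2+1)^2}\approx|\xi|^{-3},
$$
and for $|\xi|\leq4$ the left side is $O(1)$. By the Cauchy--Schwarz inequality, \eqref{explicit} is therefore dominated, uniformly in $t$, by a multiple of $\la\xi\ra^{-\frac12}\big(|\widehat g|^2*|\widehat h|^2\big)^{1/2}(\xi)$. Since $\la\xi\ra\approx\la\xi-\xi_1\ra$, this gives the bound in $H^{r+\frac12}$. Continuity in $t$ follows by dominated convergence.
\end{proof}

We can now prove the theorem by applying these estimates to \eqref{decomp} twice.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
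Applying the propositions to extensions, we see that \eqref{low}, \eqref{smooth} and \eqref{quarter} also hold in the restricted spaces. We use them together with \eqref{linear}. Below, each norm is bounded by a constant depending only on $s$, $a$ and $\|f\|_{H^s}$.

By \eqref{lwp} and \eqref{linear}, the functions $u$, $z$ and $2\ell-\ell_0$ belong to $X^{s,b}_T$. Since $Pv=P\D(u^2)$, we have
$$
Wv=(1-P)u+WP\D(u^2),
$$
and this belongs to $X^{s,b}_T$ by \eqref{low}. Hence \eqref{smooth} gives
\begin{equation}\label{vv}
\D(v^2)\in X^{s+a,b}_T.
\end{equation}
By \eqref{ahalf} and \eqref{quarter} with $g=Pf$ and $r=s$, the last two terms in \eqref{decomp} belong to $X^{s+\frac a2,b}_T$. Therefore
$$
z\in X^{s+\frac a2,b}_T.
$$

Now return to \eqref{decomp}. By \eqref{quarter} with $r=s+\frac a2$, the term $\D(\ell_0z)$ belongs to $X^{s+a,b}_T$. By \eqref{free} with $r=s$ and $h=2f-Pf$, the term $\D(\ell_0(2\ell-\ell_0))$ belongs to $C^0([0,T];H^{s+\frac12})$. In view of \eqref{vv}, all three terms in \eqref{decomp} are bounded in $C^0([0,T];H^{s+a})$, and so is $z=u-e^{-tL}f$.
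\end{proof}

\end{document}
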